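\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cp}{\mathbf C_p}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\JI}{J_{\mathrm I}}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}

\title{Rigidity of equilibrium measures for $p$-adic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a rigidity theorem for rational maps over $\Cp$ with a
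classical repelling periodic point. If such a map $f$ has the same
equilibrium measure as a map $g$, then either
$g^k\circ f^n=g^{k+m}$ for some $k\geq0$ and $m,n\geq1$, or the
measure is a Haar measure of a finite extension of $\Qp$ on some
disk. The second case forces the degree to be a power of $p$.
For polynomials over $\Cp$ with a r\'epelling cycle, we classify the
Julia sets with infinitely many affine symmetries, a question raised
by Gong and Yap. Each of the remaining Julia sets comes from the
iterates of a single polynomial, up to symmetry. We prove this last
statement for tame polynomials in every characteristic, and show that
it can fail for wild polynomials in positive characteristic. The proof
uses the masses of disks to bound the derivatives of a family of
compositions, and return maps between disks to restrict coefficients.
\end{abstract}
\maketitle

\section{Introduction}

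Let $K$ be an algebraically closed field, complete for a nontrivial
non-Archimedean absolute value. The main example is $\Cp$. A rational
map $f\in K(z)$ of degree at least two has an equilibrium measure
$\mu_f$ on the Berkovich projective line. The support of $\mu_f$ is
the Julia set $J(f)$, and $\JI(f)=J(f)\cap\PP(K)$ is the
\emph{classical Julia set}.

The \emph{rigidity problem} asks how $f$ and $g$ are related when
$\mu_f=\mu_g$. Over $\Cp$ they need not be related at all, even in the
presence of repelling cycles. For $a\in\Zp$, the polynomial
\[
 f_a(z)=\frac{z^p-z}{p}+a
\]
has Julia set $\Zp$, and $\mu_{f_a}$ is the Haar measure. Yet zero is
fixed by $f_0$, and it is not preperiodic for $f_a$ when $a$ is
transcendental over $\mathbf Q$. We show that Haar measures are the
only obstruction for maps with a repelling cycle.

We say that $f\in\Cp(z)$ is of \emph{Haar type} if there are a finite
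extension $L$ of $\Qp$ and a coordinate on $\PP$ such that
$J(f)\subset\PP(L)$ and $\mu_f$ agrees with a Haar measure of $L$ on
some disk meeting $J(f)$.

\subsection{The main theorems and background}

\begin{theorem}\label{thm:main}
Let $f\in\Cp(z)$ have degree at least two and a classical repelling
periodic point. If $f$ is of Haar type, then $\deg f$ is a power
of~$p$. If it is not, then the following hold for every $g\in\Cp(z)$
of degree at least two.
\begin{enumerate}
\item If $\mu_f=\mu_g$, then $g^k\circ f^n=g^{k+m}$ for some $k\geq0$
and $m,n\geq1$. In particular, $f$ and $g$ have the same preperiodic
points.
\item Let $Z\subset\PP\times\PP$ be an irreducible curve with
nonconstant projections $\pi_1,\pi_2$. If $\pi_1^*\mu_f$ and
$\pi_2^*\mu_g$ are proportional on the normalization of $Z$, then $Z$
is preperiodic under $(f^n,g^m)$ for some $m,n\geq1$.
\end{enumerate}
\end{theorem}

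The hypothesis on repelling points is needed, since rigidity always
fails when $\JI(f)$ is empty. Hsia's conjecture \cite{hsia} predicts
that a nonempty classical Julia set contains a repelling periodic
point. This is known for tame maps \cite{frl26}, for cubic maps
\cite{truong}, and for maps with coefficients algebraic over $\Qp$
\cite{fnw}. For these classes, which include all maps defined over
number fields, no case is left out.

\begin{corollary}\label{cor:main}
Let $f\in\Cp(z)$ have degree at least two. Suppose that $f$ is tame,
or cubic, or has coefficients algebraic over $\Qp$. If
$\JI(f)=\varnothing$, then $\mu_g=\mu_f$ for every $g$ of the same
degree sufficiently close to $f$. If $\JI(f)\neq\varnothing$, then
either $f$ is of Haar type or both conclusions of
Theorem~\ref{thm:main} hold.
\end{corollary}

For a polynomial, the Julia set $J$ determines the measure. Let
$\Aut(J)$ be the group of affine maps preserving $J$. We call $J$
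\emph{rigid} if $\Aut(J)$ is finite and there is a polynomial $h$ such
that the polynomials of degree at least two with Julia set $J$ are
exactly
\[
 \sigma\circ h^n,\qquad \sigma\in\Aut(J),\quad n\geq1.
\]
A polynomial is \emph{tame} if its degree on every disk is not
divisible by the residue characteristic; see \cite{trucco}.

\begin{theorem}\label{thm:poly}
Let $f\in K[z]$ have degree at least two, and put $J=J(f)$.
\begin{enumerate}
\item If $f$ is tame and does not have potential good reduction, then
$J$ is rigid. Here $K$ may have any characteristic.
\item Let $K=\Cp$, and suppose that $f$ has a classical repelling
periodic point. Then
\[
 J\text{ is rigid}\iff\Aut(J)\text{ is finite}
 \iff f\text{ is not of Haar type}.
\]
If $f$ is of Haar type, then in a suitable affine coordinate $J$ is a
compact subset of a finite extension $L$ of $\Qp$, and
$J\setminus\{0\}$ is open in $L$.
\item If $K$ has positive characteristic, there is a polynomial with a
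classical repelling fixed point for which $\Aut(J)$ is finite and $J$
is not rigid.
\end{enumerate}
\end{theorem}

Over $\mathbf C$, the polynomial problem was studied by
Baker--Eremenko \cite{be} and Beardon \cite{beardon}.
Schmidt--Steinmetz \cite{ss} proved that a polynomial Julia set other
than a circle or a segment is rigid in the above sense. For rational
maps, Levin \cite{levin} proved a finiteness theorem for local
symmetries of Julia sets, and Levin--Przytycki \cite{lp} used it to
obtain relations between iterates.

The non-Archimedean theory is recent. Gong--Yap \cite{gy} studied
polynomials, with applications to common preperiodic points. They
formulated two conjectures of Schmidt--Steinmetz type in arbitrary
characteristic \cite[Conjectures~1.8 and~1.9]{gy}, and noted that wild
polynomials give counterexamples to the unrestricted statement. They
also asked which Julia sets have infinite $\Aut(J)$, and expected that
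over $\Cp$ these resemble $\Zp$. Theorem~\ref{thm:poly} concerns these
problems, and part~(2) confirms that expectation for polynomials with a
repelling cycle. Ji--Yap \cite{jy} proved a rigidity theorem for
rational maps in residue characteristic zero.
Theorem~\ref{thm:main} treats $\Cp$ for all primes and degrees, with no
tameness assumption.

Two cases are not settled here. We do not treat a map over $\Cp$ that
has classical Julia points but no classical repelling cycle; by Hsia's
conjecture there should be no such map. We also do not classify the
nonrigid maps in positive characteristic.

\subsection{Outline of the proof}

The plan loosely resembles Truong's proof of repelling density for cubic
maps \cite{truong}. There, a weight whose intermediate values cancel
along orbits bounds the spherical derivatives of all iterates at once,
and return maps between disks restrict the coefficients. Both steps have
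analogues here for a pair of maps.

Our weight is the mass of a disk. A branch of $f^{-n}$ divides it by
$(\deg f)^n$, and $g^k$ multiplies it by at most $(\deg g)^k$. When
these factors balance, the compositions $g^k\circ f^{-n}$ have
uniformly bounded derivatives and degrees, and they form a precompact
family. If the family is finite, two of its members coincide, which
gives a relation between iterates. This way of obtaining the relation
is due to Levin and Przytycki \cite{levin,lp}.

If the family is infinite, the measure is invariant under a nonzero
translation in the linearizing coordinate of a repelling point. The
translations determine a finite extension $L$ of $\Qp$. We show that
the return maps to the repelling point have Taylor coefficients in $L$,
and deduce that $f$ is of Haar type. This step is inspired by the work
of Eremenko--van Strien on real multipliers \cite{evs} and of Ji--Xie
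on homoclinic orbits \cite{jx}.

Section~\ref{sec:known} collects known facts and treats empty
classical Julia sets. Section~\ref{sec:tools} proves the finiteness
criterion over an arbitrary field $K$. Section~\ref{sec:padic} treats
the infinite case over $\Cp$, and Section~\ref{sec:poly} treats
polynomials. The results stated above are deduced at the end.

\subsection*{Notation and conventions}

Disks are Berkovich disks with radius in $|K^\times|$. We write
$\Dbar(x,r)$ for a closed disk in the affine line and $B(x,r)$ for a
closed chordal disk. The Gauss point is $\zeta_{\mathrm G}$. The
chordal diameter $\diam(x)$ of a Berkovich point satisfies
$-\log\diam(x)=d_{\mathbf H}(\zeta_{\mathrm G},x)$, where
$d_{\mathbf H}$ is the hyperbolic distance. We write $u\asymp v$ if
$u/v$ is bounded above and away from zero.

Measures are pulled back with local degrees. Suppose that $\psi$ maps
a disk $A$ onto a disk with degree $\deg(\psi|A)$, that $\mu$ has no
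atoms, and that $\psi^*\mu=c\nu$ on $A$. Then
\begin{equation}\label{eq:mass}
 c\,\nu(A)=\deg(\psi|A)\,\mu(\psi(A)).
\end{equation}
A Radon measure on the Berkovich affine line is determined by its
values on closed disks. For these and other basic facts about analytic
maps of disks, see \cite{br,benedetto}.

\section{Known facts and the case of an empty classical Julia set}
\label{sec:known}

Let $f\in K(z)$ have degree $d\geq2$. We use the following results.
\begin{enumerate}
\item[(F1)] We have $f^*\mu_f=d\mu_f$. If a probability measure $\rho$
has no atom at a classical point, then $d^{-n}(f^n)^*\rho\to\mu_f$.
If $f$ has potential good reduction, then $\mu_f$ is a point mass, and
otherwise it has no atoms \cite{frl10}.
\item[(F2)] There are $C,\kappa>0$ with $\mu_f(B(x,r))\leq Cr^\kappa$
for all $x\in\PP(K)$ and $r<1$. This follows from the H\"older
continuity of the potential of $\mu_f$ \cite{frl10}.
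\item[(F3)] If an open set $U$ meets $J(f)$, then finitely many of the
sets $f^n(U)$ cover $J(f)$. Hence the backward orbit of a Julia point
is dense in $J(f)$. The set $J(f)$ contains a fixed point of type~I
or~II \cite{br,benedetto}.
\item[(F4)] If $f$ is a polynomial, then $\mu_f$ is the equilibrium
measure of the set $J(f)$ relative to infinity \cite{br}.
\item[(F5)] If $K=\Cp$ and $f$ has a classical repelling cycle, then
it has infinitely many \cite{bezivin}.
\item[(F6)] If $f$ is tame and $J(f)$ is not contained in a segment,
then $f$ has infinitely many classical repelling cycles \cite{frl26}.
\end{enumerate}

\begin{proposition}\label{prop:flexible}
If $\JI(f)=\varnothing$, then $\diam$ is bounded away from zero on
$J(f)$, and $\mu_g=\mu_f$ for every $g$ of degree $d$ sufficiently
close to $f$.
\end{proposition}

\begin{proof}
Suppose that $\inf_{J(f)}\diam=0$. The map $f^n$ expands hyperbolic
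distances by a factor of at most $d^n$. By (F3), every open set meeting
$J(f)$ therefore contains Julia points of arbitrarily small diameter.
We can thus choose nested open chordal disks that meet $J(f)$ and have
radii tending to zero. Their common point is a classical Julia point,
a contradiction. So $\diam\geq c>0$ on $J(f)$.

Write $f=[P:Q]$ with integral homogeneous forms. There is $c'>0$ such
that $\max\{|P|,|Q|\}\geq c'$ wherever $\max\{|X|,|Y|\}=1$. Let
$y\in J(f)$ be of type~II. After a chordal isometry of the target,
$y$ is the boundary point of $\Dbar(0,r)$, where $c\leq r\leq1$. The
measure $f^*\delta_y$ is determined by its potential
$\log\max\{|P|,r|Q|\}$. This function does not change if the
coefficients of $P$ and $Q$ move by less than $cc'$.

For such a perturbation $g$, we get $g^*\delta_y=f^*\delta_y$ for every
type~II point $y\in J(f)$. By (F3) such a point exists, and its
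preimages are again type~II Julia points. Hence
$(g^n)^*\delta_y=(f^n)^*\delta_y$ for all $n$, and (F1) gives
$\mu_g=\mu_f$.
\end{proof}

For a polynomial with $\JI(f)=\varnothing$, the lower bound on $\diam$
also shows that $\Aut(J(f))$ contains every sufficiently small
translation.

\section{Linearization, the uniform bound, and the finiteness criterion}
\label{sec:tools}

In this section $K$ is arbitrary. We assume that $f$ has degree $d$ and
a classical repelling fixed point $\alpha$ that lies in no critical
forward orbit. There are finitely many critical points, and each
forward orbit meets at most one cycle. So any map with infinitely many
classical repelling cycles has an iterate of this kind. Passing to an
iterate does not change the measure. By (F1), $\mu_f$ has no atoms.

\subsection{Replacing the measure by a self-similar one}

Let $\lambda$ be the multiplier of $\alpha$. Koenigs' linearization,
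extended by its functional equation, gives a meromorphic function
$\Psi$ on the affine line. It is unramified at zero and satisfies
\[
 \Psi(0)=\alpha,\qquad \Psi(\lambda w)=f(\Psi(w)).
\]
Put $\nu=\Psi^*\mu_f$. This Radon measure has no atoms, its support is
$\Psi^{-1}(J(f))$, and
\begin{equation}\label{eq:selfsimilar}
 \nu(\lambda A)=d\,\nu(A).
\end{equation}

A \emph{local symmetry} is an analytic map $h$ of degree one between
disks such that $h^*\nu=c\nu$ for some $c>0$. Let $E$ be the set of
values $h(0)$, where $h$ is a local symmetry defined near zero. Then
$E\subset\supp\nu$ and $\lambda E=E$. Also put
\[
 E_0=\Psi^{-1}\Bigl(\bigcup_{n\geq0}f^{-n}(\alpha)\Bigr)
    =\bigcup_{n\geq0}\lambda^{-n}\Psi^{-1}(\alpha).
\]

\begin{lemma}\label{lem:returns}
For each $x\in\Psi^{-1}(\alpha)$, there is a local symmetry $h_x$ with
$h_x(0)=x$ and $\Psi\circ h_x=\Psi$. The map $\Psi$ is unramified on
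$E_0$, and $E_0$ is contained in $E$ and dense in $\supp\nu$. The set
$\Psi^{-1}(\alpha)$ is unbounded, and every disk about zero contains
infinitely many points of $E_0$.
\end{lemma}

\begin{proof}
We have $\Psi(w)=f^n(\Psi(\lambda^{-n}w))$, and $f^n$ is unramified
over $\alpha$. Taking $n$ large shows that $\Psi$ is unramified on
$\Psi^{-1}(\alpha)$, and then the same identity shows that it is
unramified on $E_0$. Local inversion at $x$ gives $h_x$, so
$E_0\subset E$.

Density follows from (F3), because $\Psi$ is an open map. Since $\nu$
has no atoms, $E_0\neq\{0\}$. Thus $\Psi^{-1}(\alpha)$ contains some
$x\neq0$. It then contains $\lambda^nx$ for all $n\geq0$, and $E_0$
contains $\lambda^{-n}x$.
\end{proof}

We call the maps $h_x$ the \emph{return maps} of $\alpha$.

\subsection{Symmetries close to the identity}

Let $M$ be the group of all $t\in K$ such that translation by $t$
preserves $\nu$. By \eqref{eq:selfsimilar}, $\lambda M=M$. We will use
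two observations.
\begin{enumerate}
\item[(O1)] Suppose that maps $\tau_n$ of degree one preserve $\nu$ on
disks exhausting the line, and that $\tau_n(w)\to w+t$ uniformly on
bounded sets. Then $t\in M$. Indeed, for each closed disk $A$ we have
$\tau_n(A)=A+t$ when $n$ is large.
\item[(O2)] Let $X$ be a set of classical points. Suppose that, for
every small $r$, a fixed finite measure gives mass at least
$\eta(r)>0$ to the disk of radius $r$ about each point of $X$. Then $X$
is totally bounded, since disks of equal radius are equal or disjoint.
\end{enumerate}
By (O1), $M$ is closed. By (O2) and $0\in\supp\nu$, its bounded closed
subsets are compact.

\begin{lemma}\label{lem:translation}
Let $A$ be a closed disk about zero. Suppose that $\sigma_n\neq\id$ are
analytic automorphisms of $A$ that preserve $\nu$ and converge
uniformly to the identity. Then $M\neq0$.
\end{lemma}

\begin{proof}
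We first arrange that $\sigma_n(0)\neq0$. If this fails for infinitely
many $n$, we may assume that $\sigma_n(0)=0$ for all $n$. Replace
$\sigma_n$ by $\lambda^j\sigma_n(\lambda^{-j}w)$, with $j=j(n)$ so
large that zero is its only classical fixed point in $A$. By the
Schwarz lemma, this does not increase $\sup_A|\sigma_n-\id|$.

By Lemma~\ref{lem:returns}, there is a local symmetry $h$ mapping a
closed disk $A'$ about zero into $A\setminus\{0\}$. For large $n$, the
maps $h^{-1}\circ\sigma_n\circ h$ are automorphisms of $A'$. They
preserve $\nu$, move zero, and converge to the identity. We may
therefore use them in place of $\sigma_n$.

Now choose $j_n$ with $1\leq|\lambda^{j_n}\sigma_n(0)|<|\lambda|$, so
that $j_n\to\infty$. Put
\[
 \tau_n(w)=\lambda^{j_n}\sigma_n(\lambda^{-j_n}w),\qquad
 t_n=\tau_n(0).
\]
The map $\tau_n$ is an isometry of $\lambda^{j_n}A$ that preserves
$\nu$. If $r$ is the radius of $A$, the Schwarz lemma gives
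\[
 |\tau_n(w)-w-t_n|\leq\frac{|w|}{r}\sup_A|\sigma_n-\id|.
\]
Moreover, $\nu(\Dbar(t_n,\rho))=\nu(\Dbar(0,\rho))>0$ for all small
$\rho$. By (O2), a subsequence of $(t_n)$ converges to some $t$ with
$|t|\geq1$. By (O1), $t\in M$.
\end{proof}

\subsection{The uniform bound}

Let $g\in K(z)$ have degree at least two, and suppose that $\mu_g$ has
no atoms. Two points of its support are separated by a type~II point.
We may therefore choose the coordinate for $g$ so that two residue
classes each have mass at least some $m_0>0$. Every closed disk
containing $\zeta_{\mathrm G}$ then has mass at least $m_0$.

Fix $R\in|K^\times|$ and $0<a\leq b$, and put
\[
 D=\Dbar(0,R),\qquad D'=\Dbar(0,R/|\lambda|).
\]
Assume that $b\,\nu(D)<m_0$. Let $\mathcal S$ be the set of nonconstant
meromorphic functions $\psi$ on $D$ such that $\psi^*\mu_g=c\nu$ for
some $c\in[a,b]$.

\begin{proposition}\label{prop:bound}
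Every $\psi\in\mathcal S$ maps $D$ onto a chordal disk of radius less
than one, and the degrees $\deg(\psi|D')$ are uniformly bounded. Every
sequence in $\mathcal S$ has a subsequence converging uniformly on $D'$
to a nonconstant map.
\end{proposition}

\begin{proof}
We have $\mu_g(\psi(D))\leq b\,\nu(D)<m_0$. So $\psi$ omits a classical
value, and $\psi(D)$ is a closed disk that does not contain
$\zeta_{\mathrm G}$. This proves the first assertion. By the Schwarz
lemma, all members of $\mathcal S$ are $R^{-1}$-Lipschitz for the
chordal metric on the target.

Put $\delta=\deg(\psi|D')$. In an isometric chart, write
$\psi(w)=\sum a_jw^j$ with $|a_j|R^j\leq1$. The radius of $\psi(D')$ is
$|a_\delta|(R/|\lambda|)^\delta\leq|\lambda|^{-\delta}$. By
\eqref{eq:mass} and (F2),
\[
 a\,\nu(D')\leq\delta\,\mu_g(\psi(D'))
 \leq C\delta|\lambda|^{-\kappa\delta}.
\]
Thus $\delta\leq\delta_0$ for a constant $\delta_0$. Using
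\eqref{eq:mass} again, we get
\begin{equation}\label{eq:lower}
 \mu_g(\psi(A))\geq a\,\nu(A)/\delta_0
 \qquad\text{for every closed disk }A\subset D'.
\end{equation}

Choose distinct points $x_1,x_2,\ldots$ of $E\cap D'$. Apply
\eqref{eq:lower} to the disks about $x_i$, and use the Lipschitz bound.
By (O2), the set $\{\psi(x_i):\psi\in\mathcal S\}$ is totally bounded.
So every sequence in $\mathcal S$ has a subsequence $(\psi_n)$ that
converges at each $x_i$. For large $n$ the disks $\psi_n(D)$ lie in one
residue class, and we work in an isometric chart of that class.

Let $P_{n,N}$ be the polynomial of degree less than $N$ that agrees
with $\psi_n$ at $x_1,\ldots,x_N$. Weierstrass division gives
\[
 \psi_n=P_{n,N}+u_{n,N}\prod_{i=1}^N(w-x_i),\qquad
 \sup_D|u_{n,N}|\leq R^{-N}.
\]
Hence $|\psi_n-P_{n,N}|\leq|\lambda|^{-N}$ on $D'$. For each $N$, the
polynomials $P_{n,N}$ converge as $n\to\infty$. Therefore $(\psi_n)$
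converges uniformly on $D'$. By \eqref{eq:lower} and (F2), the radii of
the disks $\psi_n(D')$ are bounded below, so the limit is nonconstant.
\end{proof}

\begin{proposition}\label{prop:finite}
If $M=0$, then only finitely many $\psi\in\mathcal S$ have
$\deg(\psi|D')\neq0$ in $K$. In characteristic zero, $\mathcal S$ is
therefore finite.
\end{proposition}

\begin{proof}
Otherwise, distinct maps $\psi_n$ of this kind converge uniformly on
$D'$ to a nonconstant map $\psi$. For large $n$, the maps $\psi$ and
$\psi_n$ have the same degree on $D'$. So $\psi'$ is not identically
zero, and it has finitely many zeros in $D'$.

Choose $x\in E\cap D'$ with $\psi'(x)\neq0$, and a local symmetry $h$
with $h(0)=x$. On a small closed disk $A$ about zero, $\psi\circ h$ has
degree one. For large $n$, the map $\psi_n\circ h$ also has degree one
on $A$, with the same image. Put
\[
 \sigma_n=(\psi_{n+1}\circ h)^{-1}\circ(\psi_n\circ h).
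\]
This automorphism of $A$ multiplies $\nu$ by a constant, which is one
because $0<\nu(A)<\infty$. We have $\sigma_n\neq\id$ by the identity
principle, and $\sigma_n\to\id$ uniformly.
Lemma~\ref{lem:translation} gives $M\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:relation}
Assume that $M=0$. Let $g\in K(z)$ have degree $e\geq2$, and let $s$ be
a nonconstant meromorphic germ at $\alpha$ such that
$s^*\mu_g=c\mu_f$ near $\alpha$, where $c>0$. If $K$ has characteristic
$p>0$, assume also that $f,g,s$ are polynomials, and that every
$g^k\circ s$ has degree prime to $p$ on every disk containing $\alpha$.
Then there are $k\geq0$ and $m,n\geq1$ with $e^m=d^n$ and
\begin{equation}\label{eq:relation}
 g^k\circ s\circ f^n=g^{k+m}\circ s\qquad\text{near }\alpha.
\end{equation}
\end{theorem}

\begin{proof}
The hypothesis on $s$ shows that $\mu_g$ is not a point mass, so it has
no atoms. Choose $R$ and $b$ with $b\,\nu(D)<m_0$, and put $a=b/e$. For
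each large $j$, choose $k_j\geq0$ with $a<c\,e^{k_j}d^{-j}\leq b$. Then
\[
 \psi_j(w)=g^{k_j}\bigl(s(\Psi(\lambda^{-j}w))\bigr)
\]
is defined on $D$, and $\psi_j^*\mu_g=c\,e^{k_j}d^{-j}\nu$. Thus
$\psi_j\in\mathcal S$, and its degree on $D'$ is nonzero in $K$.

Since $k_j\to\infty$, Proposition~\ref{prop:finite} gives $j<j'$ with
$k_j<k_{j'}$ and $\psi_j=\psi_{j'}$. Put $k=k_j$, $m=k_{j'}-k_j$, and
$n=j'-j$. Replacing $w$ by $\lambda^{j'}w$ gives \eqref{eq:relation}.
Comparing the two pullbacks of $\mu_g$ gives $e^m=d^n$.
\end{proof}

\section{The $p$-adic case}
\label{sec:padic}

We now take $K=\Cp$ and keep the assumptions of
Section~\ref{sec:tools}. This section identifies the case excluded in
Theorem~\ref{thm:relation}.

\begin{theorem}\label{thm:haar}
The group $M$ is nonzero if and only if $f$ is of Haar type. In that
case, there is a finite extension $L$ of $\Qp$ such that, after
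rescaling $w$ and changing the coordinate $z$, the following hold.
\begin{enumerate}
\item The measure $\nu$ is a Haar measure on $L$, and
$\Psi^{-1}(J(f))=L$.
\item The function $\Psi$ is defined over $L$, and $J(f)$ is the image
under $\Psi$ of a compact subset of $L$.
\end{enumerate}
Moreover, $d$ is a power of $p$. If $f$ is a polynomial, the change of
coordinate can be taken affine.
\end{theorem}

Until the proof of the theorem, assume that $M\neq0$. Rescale $w$ so
that $1\in M$, and put
\[
 L=\{a\in\Cp:aM\subset M\}\subset M.
\]

\subsection{Coefficient restrictions on the return maps}

\begin{lemma}\label{lem:field}
The set $L$ is a finite extension of $\Qp$ containing $\lambda$.
\end{lemma}

\begin{proof}
It is a closed subring of $\Cp$ containing $\lambda^{\pm1}$. It is
locally compact because $M$ is. Let $a\in L$ be nonzero. Since
$|\Cp^\times|=p^{\mathbf Q}$, there are $i\geq1$ and $j\in\mathbf Z$
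such that $u=a^i\lambda^j$ has absolute value one. Every such element
of $\Cp$ satisfies $u^{N!}\to1$. Hence $u^{-1}=\lim u^{N!-1}$ lies in
$L$, and so does $a^{-1}$. Thus $L$ is a locally compact field
containing $\Qp$, and it has finite degree.
\end{proof}

\begin{lemma}\label{lem:coefficients}
Let $h$ be a local symmetry defined near $x\in E$. Then
$h^{(j)}(x)\in L$ for every $j\geq1$.
\end{lemma}

\begin{proof}
First let $x=0$, and take $t\in M$. The maps
\[
 \tau_n(w)=\lambda^n\,h^{-1}\bigl(h(\lambda^{-n}w)+\lambda^{-n}t\bigr)
\]
preserve $\nu$ on disks exhausting the line. They converge to
$w+t/h'(0)$ uniformly on bounded sets. By (O1), $t/h'(0)\in M$. Hence
$1/h'(0)\in L$, and so $h'(0)\in L$.

For general $x\in E$, choose a local symmetry $h_0$ with $h_0(0)=x$.
Then $h'(x)=(h\circ h_0)'(0)/h_0'(0)\in L$.

Since $L\subset M$, we have $x+L\subset E$. Therefore
$t\mapsto h'(x+t)$ takes values in $L$ for all small $t\in L$. Its
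successive derivatives are limits of difference quotients in the closed
field $L$, so they also take values in $L$.
\end{proof}

\begin{lemma}\label{lem:nonaffine}
Some return map $h_x$ is not affine.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of affine maps $h$ with $\Psi\circ h=\Psi$.
If every $h_x$ is affine, the identity principle shows that $\Gamma$
acts transitively on $\Psi^{-1}(\alpha)$.

A fiber of $\Psi$ has only finitely many points in each bounded set. In
characteristic zero, a nontrivial translation has infinite bounded
orbits. So does an affine map with slope of absolute value less than
one. Hence all slopes in $\Gamma$ have absolute value one, and $\Gamma$
contains no nontrivial translation.

Commutators of affine maps are translations, so $\Gamma$ is
commutative. Its elements therefore have a common fixed point, and its
orbits are bounded. This contradicts Lemma~\ref{lem:returns}.
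\end{proof}

\subsection{Descent to a finite extension}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
Suppose that $M\neq0$, and let $h$ be a return map that is not affine.
Choose $j\geq1$ with $h^{(j+1)}(0)\neq0$, and put $H=h^{(j)}$. By
Lemma~\ref{lem:coefficients}, the Taylor series of $H$ at zero has
coefficients in $L$. Since $H'(0)\neq0$, its local inverse is defined
over $L$. The same lemma gives $H(x)\in L$ for every $x\in E$ near
zero. Hence every such $x$ lies in $L$.

As $\lambda E=E$, we obtain $E\subset L$. The set $L$ is closed in the
Berkovich affine line, so $\supp\nu\subset L$ by
Lemma~\ref{lem:returns}. The measure $\nu$ is invariant under $L$.
It is therefore a Haar measure on $L$, which proves~(1).

Move two classical Julia points other than $\alpha$ to $0$ and
$\infty$. By~(1), all zeros and poles of $\Psi$ now lie in $L$. A
non-Archimedean entire function is a constant times the Weierstrass
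product over its zeros. So $\Psi$ is a constant times a quotient of
entire functions with coefficients in $L$. Rescaling $z$ makes the
constant one. If $f$ is a polynomial, then $\Psi$ is entire, and it
suffices to translate one Julia point to zero before rescaling.

The sets $\Psi(\lambda^nD)=f^n(\Psi(D))$ increase with $n$, where $D$
is any open disk about zero. By (F3), one of them contains $J(f)$.
Together with~(1), this proves~(2).

Near zero, $\Psi$ is defined over $L$ and multiplies distances by a
constant. It thus carries $\nu$ to a Haar measure of $L$ near $\alpha$,
and $f$ is of Haar type. By \eqref{eq:selfsimilar}, $d$ is the modulus
of $\lambda$ in $L$, which is a power of $p$.

Conversely, suppose that $\mu_f$ is a Haar measure of some finite
extension $L$ on a disk $U$ meeting $J(f)$. Shrinking $U$, we may take
it to be open. By Lemma~\ref{lem:returns}, there are $x\in E_0$ with
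$\Psi(x)\in U$ and a local symmetry $h$ with $h(0)=x$. The map
$\theta=\Psi\circ h$ has degree one on a small closed disk about zero.
For small nonzero $t\in L$, the maps $\theta^{-1}(\theta+t)$ preserve
$\nu$, and they tend to the identity as $t\to0$.
Lemma~\ref{lem:translation} gives $M\neq0$.
\end{proof}

\section{The polynomial case}
\label{sec:poly}

In the first three subsections, $f$ is a polynomial satisfying the
assumptions of Section~\ref{sec:tools}. We write $J=J(f)$ and
$\mu=\mu_f$. Let $\mathcal P$ be the set of nonconstant polynomials $g$
with $g^*\mu=(\deg g)\mu$. By (F1) and (F4), it consists of $\Aut(J)$
and the polynomials of degree at least two with Julia set $J$. It is
closed under composition.

\subsection{Tame polynomials}

\begin{lemma}\label{lem:tame}
If $f$ is tame, then $M=0$. If in addition $K$ has characteristic
$p>0$, every $g\in\mathcal P$ has degree prime to $p$ on every disk
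meeting $J$ in positive mass.
\end{lemma}

\begin{proof}
In residue characteristic zero, the integer multiples of a nonzero
$t\in M$ are pairwise at distance $|t|$. This is impossible because
bounded closed subsets of $M$ are compact. So let the residue
characteristic be $p>0$.

Let $A$ be a disk with $\mu(A)>0$. A disk inside the filled Julia set
meets $J$ in at most one point. Thus $A$ contains both a Julia point
and an escaping point. For large $n$, the disk $f^n(A)$ contains $J$,
and \eqref{eq:mass} gives $\mu(A)=d^{-n}\deg(f^n|A)$. By tameness,
\begin{equation}\label{eq:unit}
 \mu(A)\text{ is a rational number and a $p$-adic unit.}
\end{equation}
If $A$ is closed, then for large $n$ the set $J$ lies in a single
residue class of $f^n(A)$. So only finitely many residue classes of $A$
have positive mass.

Suppose that $M\neq0$. Choose a nonzero $t\in M$ so small that $\Psi$
has degree one on $A_0=\Dbar(0,|t|)$. By \eqref{eq:unit}, $\nu(A_0)$ is
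a $p$-adic unit, and it is a finite sum of $p$-integral masses of
residue classes. Translation by $t$ permutes these classes in orbits of
length $p$ and preserves their masses. Hence $\nu(A_0)$ is divisible by
$p$, a contradiction.

Now let $K$ have characteristic $p$, and let $g\in\mathcal P$ have
degree at least two. An inseparable map contracts all sufficiently
small disks and has no classical Julia point. So $g$ is separable.
Since $J$ has infinitely many classical points, $g$ has degree one on
some disk of positive mass. For every disk $A$ of positive mass,
\[
 (\deg g)\,\mu(A)=\deg(g|A)\,\mu(g(A)).
\]
By \eqref{eq:unit}, this shows first that $p\nmid\deg g$, and then that
$p\nmid\deg(g|A)$ for every such $A$.
\end{proof}

\subsection{The case without translations}

\begin{proposition}\label{prop:rigid}
Suppose that $f$ is tame, or that $K=\Cp$ and $M=0$. Then $J$ is rigid.
\end{proposition}

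\begin{proof}
In both cases $M=0$ and $d\neq0$ in $K$. By Lemma~\ref{lem:tame}, the
extra hypothesis of Theorem~\ref{thm:relation} in positive
characteristic holds for members of $\mathcal P$.

For $\sigma\in\Aut(J)$, we have $(\sigma\circ\Psi)^*\mu=\nu$, and
$\sigma\circ\Psi$ has degree one on a fixed small disk about zero.
Proposition~\ref{prop:finite}, with $g=f$ and $a=b=1$, shows that
$\Aut(J)$ is finite.

Conjugate $f$ to be monic. It has a formal B\"ottcher coordinate
$\varphi(z)=z+O(1)$ at infinity, with $\varphi\circ f=\varphi^d$. Here
and in the rest of this paragraph, exponents on series denote powers.
Let $g\in\mathcal P$ have degree $e$, and write
\[
 \varphi\circ g\circ\varphi^{-1}(w)=a\,w^e(1+u(w)),\qquad
 u\in w^{-1}K[[w^{-1}]].
\]
Apply Theorem~\ref{thm:relation} with $f$ as the second map and $g$ as
the germ. It gives $f^k\circ g\circ f^n=f^{k+n}\circ g$ for some
$k\geq0$ and $n\geq1$. With $N=d^n$, this implies
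\[
 (1+u(w^N))^{d^k}=(1+u(w))^{Nd^k}.
\]
If $u$ had a first nonzero term in $w^{-j}$, the right side would have
a nonzero term in $w^{-j}$ and the left side would not. Hence $u=0$.
Thus every member of $\mathcal P$ is a monomial in the coordinate
$\varphi$.

Choose $h\in\mathcal P$ of least degree among those of degree at least
two, and let $g\in\mathcal P$ have degree at least two.
Theorem~\ref{thm:relation} with $s=\id$ shows that $\deg g$ and
$\deg h$ are rational powers of $d$. They are therefore powers of a
common integer, so $\deg h$ divides $\deg g$. Since both maps are
monomials in $\varphi$, we have $g=G\circ h$ for a Laurent series $G$
in $1/z$.

Let $g_1$ be the polynomial part of $G$. The polynomial
$g-g_1\circ h$ is $O(1/z)$, so $g=g_1\circ h$. Pullback of measures by
$h$ is injective, and it follows that $g_1\in\mathcal P$. Induction on
the degree gives $g=\sigma\circ h^n$ with $\sigma\in\Aut(J)$.
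Conversely, all these maps belong to $\mathcal P$.
\end{proof}

\subsection{Polynomials of Haar type}

\begin{proposition}\label{prop:shape}
Let $K=\Cp$ and $M\neq0$. In a suitable affine coordinate, $J$ is a
compact subset of a finite extension $L$ of $\Qp$, and
$J\setminus\{0\}$ is open in $L$. The group $\Aut(J)$ is infinite.
\end{proposition}

\begin{proof}
Use the coordinates of Theorem~\ref{thm:haar}, and put $\ell=[L:\Qp]$.
With $|p|=1/p$, a disk of radius $r$ centered in $L$ has $\nu$-mass
$\asymp r^\ell$. If $\Psi$ has local degree $m$ at $w\in L$, then
\eqref{eq:mass} gives
\[
 \mu(\Dbar(\Psi(w),r))\asymp r^{\ell/m}\qquad(r\to0).
\]
So $m=m(y)$ depends only on $y=\Psi(w)\in J$. The set
$S=\{y\in J:m(y)>1\}$ is finite by Theorem~\ref{thm:haar}(2), and
$J\setminus S$ is open in $L$.

Let $e_x$ be the local degree of $f$ at $x$. The functional equation of
$\Psi$ gives $m(f(x))=e_x\,m(x)$ for $x\in J$. Hence
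\[
 e_x-1=e_x\Bigl(1-\frac1{m(f(x))}\Bigr)-\Bigl(1-\frac1{m(x)}\Bigr).
\]
Summing over $J=f^{-1}(J)$, we get
\[
 (d-1)\sum_{y\in S}\Bigl(1-\frac1{m(y)}\Bigr)
 =\sum_{x\in J}(e_x-1)\leq d-1.
\]

Suppose that $S$ has more than one point. Then $S=\{y_1,y_2\}$ with
$m(y_1)=m(y_2)=2$, and all finite critical points lie in $J$. Consider
\[
 \omega=\frac{dz^2}{(z-y_1)(z-y_2)}.
\]
At $x\in J$, both $\omega$ and $f^*\omega$ have order $2/m(x)-2$. At
all other finite points they have order zero. Their ratio is therefore
constant, and evaluation at infinity gives $f^*\omega=d^2\omega$. Since
$m(\alpha)=1$, evaluation at $\alpha$ gives $\lambda^2=d^2$. This
contradicts $|\lambda|>1$.

If $S$ is empty, then $J$ is compact and open in $L$, so it is
preserved by all small translations in $L$. Otherwise, translate so
that $S=\{0\}$, and put $m=m(0)$. Choose $w\in L$ with $\Psi(w)=0$.
Near $t=0$ we can write $\Psi(w+t)=c\,v(t)^m$, where
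$v(t)=t+O(t^2)$ is defined over $L$. Since $\Psi^{-1}(J)=L$, the part
of $J$ in a suitable small disk about zero is
\[
 \{c\,v^m:v\in L,\ |v|\leq\rho\}.
\]
The rest of $J$ is compact and open in $L^\times$. Both parts are
preserved by multiplication by $u^m$ for every $u\in L$ close to one.
In either case $\Aut(J)$ is infinite.
\end{proof}

\subsection{A wild example in positive characteristic}

The example is a quotient of a Drinfeld module of rank two.

\begin{proposition}\label{prop:example}
If $K$ has characteristic $p>0$, there is a polynomial with a classical
repelling fixed point whose Julia set $J$ is not rigid, although
$\Aut(J)$ is finite.
\end{proposition}

\begin{proof}
Let $q\geq3$ be a power of $p$. Choose $T\in K$ with $|T|>1$, and
$\tau\in\overline{\mathbf F}_q$ of degree greater than $q^2+1$ over
$\Fq$. Put $W=\Fq+\Fq\tau$ and
\[
 \phi(z)=T\prod_{w\in W}(z-w)=T(c_0z+c_1z^q+z^{q^2}).
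\]
Here $c_0,c_1\in\overline{\mathbf F}_q$ and $c_0\neq0$.

The preimage of $\Dbar(0,1)$ consists of the disks $\Dbar(w,1/|T|)$,
$w\in W$, and each maps onto it with degree one. Thus $X=J(\phi)$ is a
compact subset of $K$ and equals the set of points with bounded orbit.
It is an $\Fq$-vector space containing $W$. For $x\in X$, we have
$\mu_\phi(\Dbar(x,r))\asymp r^\ell$, where $|T|^\ell=q^2$.

Iterating a nonzero $x\in X$ until it has absolute value one shows that
$x=(c_0T)^{-j}w(1+\eta)$, with $j\geq0$, $w\in W\setminus\{0\}$, and
$|\eta|<1$. Hence the ratio of two nonzero elements of $X$ with equal
absolute values reduces to a ratio of elements of $W$.

We claim that only finitely many $a\in K$ satisfy $aX=X$. For such an
$a$, we have $|a|=1$, and its reduction permutes $W$. Put $N=(q^2)!$
and $\varepsilon=a^N-1$. Then $|\varepsilon|<1$ and
$\varepsilon X\subset X$.

Suppose that $\varepsilon\neq0$. Then
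$V=\bigcup_n\varepsilon^{-n}X$ is a vector space over
$\Fq((\varepsilon))$. For $x\in X$ and $n=0,1,2$, it contains
\[
 \phi(\varepsilon^nx)=\varepsilon^n\,Tc_0x+\varepsilon^{nq}\,Tc_1x^q
 +\varepsilon^{nq^2}\,Tx^{q^2}.
\]
Inverting a Vandermonde matrix gives $Tx^{q^2}\in V$. Take $x=1$ and
$x=\tau$, and multiply by a power of $\varepsilon$ to return to $X$. We
find that $\tau^{q^2}$ is a ratio of elements of $W$, contrary to the
choice of $\tau$. Hence $a^N=1$, which proves the claim.

Put $m=q-1$, and write $\phi(z)=z\,u(z^m)$. Define
\[
 f(z)=z\,u(z)^m,\qquad g(z)=z\,(u(z)+1)^m.
\]
The map $z\mapsto z^m$ semiconjugates $\phi$ to $f$ and $\phi+\id$ to
$g$. Since $\phi$ is additive, it commutes with $\phi+\id$. Thus $f$
and $g$ commute, and by (F1) they have the same Julia set
$J=\{x^m:x\in X\}$. Zero is a repelling fixed point of $f$.

The $\mu_f$-mass of $\Dbar(y,r)$ is $\asymp r^\ell$ for
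$y\in J\setminus\{0\}$, and is $\asymp r^{\ell/m}$ for $y=0$. By (F4),
every element of $\Aut(J)$ therefore fixes zero. It has the form
$z\mapsto a^mz$ with $aX=X$, so $\Aut(J)$ is finite.

If $J$ were rigid, equality of degrees would give $g=\sigma\circ f$ for
some $\sigma\in\Aut(J)$. The maps $f$ and $g$ have the same leading
coefficient, so $\sigma=\id$. But $f\neq g$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (F5), we may replace $f$ by an iterate satisfying the assumptions of
Section~\ref{sec:tools}. For part~(2), we also choose $\alpha$ outside
the finite set of critical values of $\pi_1$ on the normalization of
$Z$. If $f$ is of Haar type, Theorem~\ref{thm:haar} shows that its
degree is a power of $p$. Otherwise, the same theorem gives $M=0$.

For (1), Theorem~\ref{thm:relation} with $s=\id$ gives
$g^k\circ f^n=g^{k+m}$. Hence $g^k\circ f^{nj}=g^{mj}\circ g^k$ for
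every $j\geq0$. Since $g^k$ is finite-to-one, the two maps have the
same preperiodic points.

For (2), apply Theorem~\ref{thm:relation} to a branch $s$ of
$\pi_2\circ\pi_1^{-1}$ at $\alpha$, and put $F=(f^n,g^m)$. The
irreducible curve $Z_1=(\id,g^k)(Z)$ contains the graph of
$g^k\circ s$. By \eqref{eq:relation}, $F$ maps a neighborhood in this
graph into the graph. Thus $F(Z_1)=Z_1$. For $mj\geq k$, we have
$F^j(Z)=(f^{nj},g^{mj-k})(Z_1)$. Therefore $F^{j+1}(Z)=F^j(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\JI(f)$ is empty, apply Proposition~\ref{prop:flexible}. Otherwise,
$f$ has a classical repelling periodic point by \cite{frl26},
\cite{truong}, or \cite{fnw}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For (1), the set $J$ is infinite by (F1). No point of a polynomial
Julia set lies between another such point and infinity, so a segment
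contains at most two points of $J$. By (F6), an iterate of $f$
satisfies the assumptions of Section~\ref{sec:tools}. This iterate is
tame, and Proposition~\ref{prop:rigid} shows that $J$ is rigid.

For (2), pass to an iterate using (F5). If $f$ is not of Haar type,
Theorem~\ref{thm:haar} and Proposition~\ref{prop:rigid} show that $J$
is rigid. If $f$ is of Haar type, Theorem~\ref{thm:haar} and
Proposition~\ref{prop:shape} give the description of $J$ and show that
$\Aut(J)$ is infinite.

Part~(3) is Proposition~\ref{prop:example}.
\end{proof}

\end{document}
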